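\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The optimal mass-capacity inequality]{The optimal mass-capacity inequality for critical area-normalized capacitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in Raulot's mass-capacity inequality for critical area-normalized capacitors, for all positive values of the two parameters involved. The inequality is proved in every dimension, with no spin or connectedness assumption, under a pointwise bound between the mean and scalar curvatures of the boundary. It follows from an integral lower bound for the mass which needs no overdetermined condition. In dimensions at least four, the constant remains optimal among spin manifolds whose boundary is a single sphere.
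\end{abstract}

\maketitle

\section{Statements of the main results}

Throughout, $(M^n,g)$, $n\geq3$, is a connected oriented Riemannian manifold with nonempty compact boundary $\Sigma$, which may be disconnected. It is asymptotically flat with one end: outside a compact set, $M$ is diffeomorphic to the complement of a ball in $\R^n$, with $g-\delta=O_2(r^{-\tau})$ for some $\tau>(n-2)/2$, and the scalar curvature $R$ is integrable. We write $m$ for the ADM mass, $\gamma$ and $R_\Sigma$ for the induced metric and the scalar curvature of $\Sigma$, $\nu$ for the unit normal pointing into $M$, and $H=\operatorname{div}_\Sigma\nu$. We set $a=4(n-1)/(n-2)$ and $\omega=|\mathbb{S}^{n-1}|$.

Let $\Phi$ be the capacity potential, that is, the harmonic function equal to $1$ on $\Sigma$ and tending to $0$ at infinity. Its normal derivative and the capacity of $\Sigma$ are recorded by
\[
P:=-\frac a2\,\frac{\partial\Phi}{\partial\nu}>0,\qquad
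\cC:=\frac{1}{2(n-1)\omega}\int_\Sigma P\,d\sigma ,
\]
so that $\Phi=\cC r^{2-n}+o_2(r^{2-n})$ (see \cite{AMO}). Following Raulot \cite{R}, we call $(M,g)$ a {\it critical area-normalized capacitor} if
\[
P=\Lambda H\quad\text{on }\Sigma
\]
for a constant $\Lambda$.

For $b>-1$, the metric $g_b=(1+b\Phi)^{4/(n-2)}g$ has capacity potential $(1+b)\Phi/(1+b\Phi)$. With $\rho=(1+b)^{2/(n-2)}$, its data are
\begin{equation}\label{family}
\begin{gathered}
m_b=m+2b\,\cC,\qquad \cC_b=(1+b)\,\cC,\qquad \gamma_b=\rho^2\gamma,\\
\rho P_b=\frac{P}{1+b},\qquad \rho H_b=H-\frac{bP}{1+b}.
\end{gathered}
\end{equation}
If we start from the exterior of a Euclidean ball, where $P=2H$, we obtain the regions outside a rotationally symmetric sphere in the Schwarzschild manifolds of arbitrary mass. We call them {\it Schwarzschild exteriors}. They satisfy
\begin{equation}\label{schw}
P-H=\Big(\frac{n-1}{n-2}R_\Sigma\Big)^{1/2}.
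\end{equation}
Those with $H>0$ correspond to $|b|<1$. They are critical, with $\Lambda=2/(1-b)\in(1,\infty)$ and $m/\cC=(\Lambda-2)/(\Lambda-1)$.

Suppose that $R\geq0$. Extending Bray's inequality \cite{Br}, Hirsch and Miao \cite[Theorem 5.1]{HM} showed that, for a constant $\alpha>-1$,
\begin{equation}\label{HM}
H\leq\frac{\alpha}{1+\alpha}P\quad\Longrightarrow\quad m\geq(1-\alpha)\,\cC,
\end{equation}
with equality only for Schwarzschild exteriors. (They assume $R=O(r^{-q})$ with $q>n$. We will use their result only when $R=0$.) Raulot \cite[Theorem 1]{R} considered critical capacitors with $M$ spin, $\Sigma$ connected, $H>0$ and
\begin{equation}\label{minmax}
\min_\Sigma R_\Sigma\geq\frac{n-2}{n-1}\,c\,\max_\Sigma H^2
\end{equation}
for some $c>1$, and proved that
\begin{equation}\label{raulot}
m\geq\frac{c-1}{\Lambda+c-1}\,\cC.
\end{equation}
When $n=3$, or when $\Sigma$ embeds isometrically in $\R^n$, he replaced the spin assumption and \eqref{minmax} by the pointwise bound
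\begin{equation}\label{pointwise}
R_\Sigma\geq\frac{n-2}{n-1}\,c\,H^2 .
\end{equation}

We will need \eqref{pointwise} only up to a conformal change of $\gamma$. Say that a smooth positive function $h$, defined on a union of components of $\Sigma$, is {\it admissible} if there is a smooth function $\phi$ such that
\begin{equation}\label{adm}
R_\Sigma-2(n-2)\Delta_\gamma\phi-(n-2)(n-3)|d\phi|^2\geq\frac{n-2}{n-1}\,h^2 .
\end{equation}
The left-hand side is $e^{2\phi}$ times the scalar curvature of $e^{2\phi}\gamma$. For $\Lambda,c>0$ with $\Lambda+\sqrt c>1$, define
\[
\theta(\Lambda,c):=
\begin{cases}
\dfrac{2(\sqrt c-1)}{\Lambda+\sqrt c-1}&\text{if }\Lambda\leq1+\sqrt c,\\[3mm]
\dfrac{\Lambda-2}{\Lambda-1}&\text{if }\Lambda\geq1+\sqrt c.
\end{cases}
\]

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq3$, be a critical area-normalized capacitor with $R\geq0$ and $H>0$. Let $c>0$ satisfy $\Lambda+\sqrt c>1$. Assume \eqref{pointwise}, or merely that $\sqrt c\,H$ is admissible. Then
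\[
m\geq\theta(\Lambda,c)\,\cC,
\]
with equality if and only if $(M,g)$ is a Schwarzschild exterior.
\end{theorem}

For $c>1$, the constant $\theta$ exceeds the one in \eqref{raulot} by
\[
\frac{(\sqrt c-1)^2(1+\sqrt c-\Lambda)}{(\Lambda+\sqrt c-1)(\Lambda+c-1)}
\qquad\text{and}\qquad
\frac{(\Lambda-1)^2-c}{(\Lambda-1)(\Lambda+c-1)}
\]
in the two ranges. It is therefore strictly larger unless $\Lambda=1+\sqrt c$, and the ratio of the two constants tends to $2$ as $\Lambda\to0$.

When $\Lambda<1+\sqrt c$, no Schwarzschild exterior satisfies the hypotheses, so the inequality is strict. The constant still cannot be improved.

\begin{theorem}\label{optimal}
Fix $n\geq3$ and $\Lambda,c>0$. Consider the spin critical area-normalized capacitors with constant $\Lambda$ which satisfy $R\geq0$, $H>0$ and \eqref{minmax}. The infimum of $m/\cC$ over this class is $\theta(\Lambda,c)$ if $\Lambda+\sqrt c>1$, and is $-\infty$ otherwise. If $n\geq4$, the infimum is unchanged when $\Sigma$ is required to be diffeomorphic to $\mathbb{S}^{n-1}$.
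\end{theorem}

Thus, for $n\geq4$, $\theta$ is the best constant even under all the hypotheses of \cite[Theorem 1]{R}. For $n=3$ and $\Lambda<1+\sqrt c$, our examples have disconnected boundary. We return to this point in Section \ref{consequences}.

Theorem \ref{main} is a special case of the next result, where the capacitor need not be critical.

\begin{theorem}\label{general}
Let $(M^n,g)$, $n\geq3$, be asymptotically flat with $R\geq0$. Let $h$ be a function which, on each component of $\Sigma$, is either admissible or equal to $P-H$. If $P+h-H>0$, then
\begin{equation}\label{integral}
m\geq\frac1{(n-1)\omega}\int_\Sigma\frac{P\,(h-H)}{P+h-H}\,d\sigma .
\end{equation}
Equality holds if and only if $h=(\frac{n-1}{n-2}R_\Sigma)^{1/2}$ and $(M,g)$ is isometric to $(\Omega,\delta_b)$. Here $\Omega\subset\R^n$ is the complement of finitely many open round balls with disjoint closures, $b>-1$, and $\delta_b$ is the deformation of the Euclidean metric described in \eqref{family}.
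\end{theorem}

Let us separate what is new from what was available. The second branch of $\theta$ is given by \eqref{HM}. For spin manifolds satisfying \eqref{minmax}, the first branch can be reached by optimizing the conformal parameter in the proof of \eqref{raulot} (compare \cite[Section 5]{R2}). Raulot also proposed in \cite[Appendix A]{R} to remove the spin assumption under \eqref{minmax} by filling $\Sigma$ with a cone. The new points are the optimality of $\theta$, the inequality \eqref{integral}, and the treatment of \eqref{pointwise} and \eqref{adm}, rigidity included, without spinors or embeddings. For the latter we attach a long product cylinder to $\Sigma$. The resulting corner has the wrong sign, but in the quadratic form of the conformal Laplacian this is compensated by the curvature of the cylinder, separately along each generator. For non-spin manifolds of dimension $n\geq8$, we rely on the positive mass theorem of Brendle and Wang \cite{BW}.

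\section{Mass-capacity inequalities for non-critical capacitors}\label{consequences}

We first list some admissible functions.

\begin{lemma}\label{admlemma}
The admissible functions form a convex set, and a positive smooth function below an admissible one is admissible. A positive smooth function $h$ on a component $\Sigma_0$ is admissible in each of the following cases:
\begin{enumerate}
\item $\frac{n-2}{n-1}h^2\leq R_\Sigma$;
\item $\frac{n-2}{n-1}h^2\leq R_\Sigma-2h\Delta_\gamma(h^{-1})$;
\item $\frac{n-2}{n-1}\|h\|^2_{L^{n-1}(\Sigma_0)}\leq Y$, where $Y$ is the Yamabe constant of $(\Sigma_0,\gamma)$ if $n\geq4$, and $Y=\int_{\Sigma_0}R_\Sigma\,d\sigma$ if $n=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{adm} is concave in $\phi$, and the right-hand side is convex and increasing in $h>0$. This gives the first sentence. In case (1) take $\phi=0$, and in case (2) take $\phi=-(\log h)/(n-2)$. In case (3) with $n=3$, choose $\phi$ so that $R_\Sigma-2\Delta_\gamma\phi-h^2/2$ is constant. If $n\geq4$, H\"older's inequality shows that the operator $-\frac{4(n-2)}{n-3}\Delta_\gamma+R_\Sigma-\frac{n-2}{n-1}h^2$ is nonnegative. Take $e^{2\phi}=\psi^{4/(n-3)}$, where $\psi>0$ is its first eigenfunction.
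\end{proof}

\begin{corollary}\label{cor}
Let $(M^n,g)$ be asymptotically flat with $R\geq0$ and $H>0$, and let $\sqrt c\,H$ be admissible for some $c\geq1$.
\begin{enumerate}
\item One always has
\[
m\geq\frac{2(\sqrt c-1)}{\overline\Lambda+\sqrt c-1}\,\cC,\qquad\text{where}\quad
\overline\Lambda:=\frac{\int_\Sigma P^2H^{-1}d\sigma}{\int_\Sigma P\,d\sigma}.
\]
\item Suppose that on each component of $\Sigma$, either $P\geq(1+\sqrt c)H$, or $P-H$ is bounded above by an admissible function. Then
\begin{equation}\label{uniform}
m\geq\big(1-c^{-1/2}\big)\,\cC.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Let $s=\sqrt c$. For (1), take $h=sH$ in \eqref{integral} and apply Jensen's inequality to $x\mapsto(x+s-1)^{-1}$, with $x=P/H$ and the measure $P\,d\sigma$.

For (2), let $q=(s-1)/(s+1)$. On components of the first kind, take $h=P-H$. On the others, take $h=H+qP=q(P-H)+(1-q)sH$, which is admissible by Lemma \ref{admlemma}. In both cases $h-H\geq qP$. Hence the integrand in \eqref{integral} is at least $\frac{q}{1+q}P=\frac{s-1}{2s}P$.
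\end{proof}

The second alternative in (2) holds on any component where $P\leq(1+\sqrt c)H$. In particular, \eqref{uniform} holds whenever $P/H$ is locally constant. It is natural to ask whether \eqref{uniform} follows from $R\geq0$ and \eqref{pointwise} with no condition at all on $P$. We have not been able to decide this. The answer is yes if $n=3$, $\Sigma$ is connected and $H_2(M,\Sigma)=0$, by work of Bray and Miao \cite{BM,M2}. In that setting Miao \cite{M2,M3} also proved
\[
\frac{m}{2\,\cC}\geq1-\Big(\frac1{4\pi}\int_\Sigma|\nabla\Phi|^2d\sigma\Big)^{1/2}.
\]
For critical capacitors satisfying \eqref{pointwise}, this gives $m\geq(2-\Lambda/\sqrt c)\,\cC$, which is better than Theorem \ref{main} when $\Lambda<1+\sqrt c$. So connectedness of the boundary does affect the best constant in dimension three, at least under this topological assumption.

\section{Proof of Theorem \ref{main} and Theorem \ref{general}}

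We use Proposition \ref{variational} and Theorem \ref{PMTboundary} of Appendix \ref{appendix}, together with the space $\cD$ and the form $\cQ$ defined there.

\begin{proof}[Proof of Theorem \ref{general}]
If $f$ is smooth with compact support, an integration by parts gives
\[
a\int_M|\nabla f|^2d\mu=2\int_\Sigma Pf^2d\sigma+a\int_M\Phi^2|\nabla(f/\Phi)|^2d\mu .
\]
By density and Fatou's lemma,
\begin{equation}\label{picone}
a\int_M|\nabla f|^2d\mu\geq2\int_\Sigma Pf^2d\sigma\qquad\text{for all }f\in\cD,
\end{equation}
with equality only if $f$ is a constant multiple of $\Phi$.

Let $\Sigma'$ be the union of the components on which $h$ is admissible, and let $\Sigma''=\Sigma\setminus\Sigma'$. Put $W=P+h-H>0$, and note that $W=2(P-H)$ on $\Sigma''$. Let $V$ be any smooth compactly supported function with $0\leq V\leq R$. We have $h-H>-P$ on $\Sigma'$ and $-H>-P$ on $\Sigma''$, so $\cQ$ is coercive on $\cD$ by \eqref{picone}.

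Let $(f_1,f_2)$ be the minimizer in Proposition \ref{variational}. Apply \eqref{picone} to $1-f_1$ and to $f_2$, and use $f_1=f_2$ and $P-2H=h-H$ on $\Sigma''$. We get
\begin{align*}
(n-1)\omega\,m\geq{}&\frac12\int_MVf_1^2\,d\mu+\int_{\Sigma'}Wf_2^2\,d\sigma\\
&+\int_\Sigma\big(P(1-f_1)^2+(h-H)f_1^2\big)d\sigma .
\end{align*}
The last integrand equals $P(h-H)/W+W(f_1-P/W)^2$. This proves \eqref{integral}.

Assume that equality holds. Then $f_1=1-t\Phi$ and $f_2=t'\Phi$ for constants $t$ and $t'$, and $1-t=P/W>0$ on $\Sigma$. It follows that $f_1>0$ and $m=2t\,\cC$. Moreover $\int Vf_1^2=0$, and $V$ was arbitrary, so $R=0$.

If $\Sigma'=\emptyset$, then $H=\frac{\alpha}{1+\alpha}P$ with $\alpha=1-2t>-1$, and $m=(1-\alpha)\,\cC$. By the equality case of \eqref{HM}, $(M,g)$ is a Schwarzschild exterior, and \eqref{schw} identifies $h$.

If $\Sigma'\neq\emptyset$, then $f_2=0$ on $\Sigma'$, so $t'=0$. Since $f_2=f_1>0$ on $\Sigma''$, the set $\Sigma''$ is empty. By \eqref{family}, the scalar-flat metric $g_{-t}$ has zero mass and mean curvature
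\[
\rho^{-1}\Big(H+\frac{t}{1-t}P\Big)=\rho^{-1}h,
\]
which is admissible for $\rho^2\gamma$. By Theorem \ref{PMTboundary}, $(M,g_{-t})$ is a Euclidean domain $\Omega$ as in the statement. Hence $h=(\frac{n-1}{n-2}R_\Sigma)^{1/2}$, and $g=\delta_b$ with $1+b=(1-t)^{-1}$.

Conversely, on $(\Omega,\delta_b)$ and for this $h$, the formulas \eqref{family} give $h-H=bP$ and $m=\frac{2b}{1+b}\,\cC$. This is equality in \eqref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa=\max\{\sqrt c,\Lambda-1\}$ and $h=\kappa H$. Then $h$ is admissible or equal to $P-H$, and $P+h-H=(\Lambda+\kappa-1)H>0$. Theorem \ref{general} gives
\[
m\geq\frac{2(\kappa-1)}{\Lambda+\kappa-1}\,\cC=\theta(\Lambda,c)\,\cC .
\]

If equality holds, then $(M,g)=(\Omega,\delta_b)$ and $h$ is locally constant. So is $P=\Lambda h/\kappa$. By \eqref{family}, the Euclidean capacity potential of $\Omega$ has constant Cauchy data on a boundary sphere $\partial B(p,r_0)$. By unique continuation it is radial about $p$ on all of $\Omega$, hence equal to $(r_0/|x-p|)^{n-2}$. As it equals $1$ on $\Sigma$, there is only one ball.

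Conversely, let $(M,g)$ be a Schwarzschild exterior satisfying the hypotheses. Integrating \eqref{adm} and using \eqref{schw}, we find $\sqrt c\leq\Lambda-1$. Thus $m/\cC=(\Lambda-2)/(\Lambda-1)=\theta(\Lambda,c)$.
\end{proof}

\section{Proof of Theorem \ref{optimal}}

Write $s=\sqrt c$. The lower bound is Theorem \ref{main}. If $\Lambda\geq1+s$, it is attained by a Schwarzschild exterior with constant $\Lambda$, which satisfies \eqref{minmax} by \eqref{schw}. The case $\Lambda+s\leq1$ follows from the remaining one: the class only shrinks when $c$ is replaced by $c'>c$, and $\theta(\Lambda,c')\to-\infty$ as $\sqrt{c'}\downarrow1-\Lambda$. We therefore assume
\[
1-s<\Lambda<1+s .
\]
We work with the following relaxed conditions:
\begin{equation}\label{star}
\begin{gathered}
R\geq0\text{ on }M,\qquad R>0\ \text{ and }\ \Lambda H<P\text{ on }\Sigma,\\
\frac{n-2}{n-1}\,\frac{c}{\Lambda^2}\,\max_\Sigma P^2<\min_\Sigma R_\Sigma .
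\end{gathered}
\end{equation}
The theorem follows by applying the three lemmas below in succession, the second being skipped if $n=3$. The first is based on electrostatic screening by many small conductors (see \cite{RT}). The second is a connected sum in the manner of Gromov and Lawson \cite{GL}, in which $P$ has to be controlled pointwise. The third raises the mean curvature in a thin layer, as in \cite{BH}, while keeping the capacity potential fixed.

\begin{lemma}\label{balls}
For each $\varepsilon>0$ there is a metric conformal to $\delta$, on the complement of finitely many round balls with disjoint closures, which satisfies \eqref{star} and $m/\cC<\theta(\Lambda,c)+\varepsilon$.
\end{lemma}

\begin{proof}
Let $b_0=(s-1)/\Lambda>-1$. Then $2b_0/(1+b_0)=\theta$ and $(1+b_0)\Lambda/s<2$. Choose $b>b_0$ with $2b/(1+b)<\theta+\varepsilon$ and $(1+b)\Lambda/s<2$. Then choose $p$ with
\begin{equation}\label{choicep}
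\frac{\Lambda}{1+b\Lambda}<p<\frac{\Lambda}{s},
\end{equation}
and set $\lambda=(1+b)p\in(0,2)$.

For $N\to\infty$, take points $q_1,\dots,q_N$ of the unit sphere which become equidistributed and have mutual distances at least $d_N=c_nN^{-1/(n-1)}$. For $c_n$ small, they are obtained by discarding points from a maximal $d_N$-separated set. Then
\begin{equation}\label{newton}
\frac1N\sum_{j\neq i}|q_i-q_j|^{2-n}\longrightarrow1\quad\text{uniformly in }i.
\end{equation}
Indeed, the mean of $|q_i-\cdot|^{2-n}$ over the sphere is $1$, and by the separation the points within distance $\eta$ of $q_i$ contribute $O(\eta)$.

Define $r_N$ by $Nr_N^{n-2}=2/\lambda-1$, so that $r_N/d_N\to0$. Consider the flat manifold $\Omega=\R^n\setminus\bigcup B(q_j,r_N)$, and let $u_j=(r_N/|x-q_j|)^{n-2}$. By \eqref{newton}, $\sum_{j\neq i}u_j=2/\lambda-1+o(1)$ on $B(q_i,2r_N)$. Hence $\frac\lambda2\sum u_j=1+o(1)$ on $\partial\Omega$, and the maximum principle gives $\Phi=\frac\lambda2\sum u_j+o(1)$ uniformly on $\Omega$. The harmonic function $\Phi-1-\frac\lambda2(u_i-1)$ is thus $o(1)$ on the annulus $r_N\leq|x-q_i|\leq2r_N$, and it vanishes on the inner sphere. Its gradient on that sphere is therefore $o(1/r_N)$. Since $H=(n-1)/r_N$, we obtain $P=(\lambda+o(1))H$ uniformly on $\partial\Omega$.

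By \eqref{family}, the metric $\delta_b$ has mass-to-capacity ratio $2b/(1+b)$ and
\[
\rho P_b=(p+o(1))H,\quad \rho H_b=(1-bp+o(1))H,\quad \rho^2R_{\Sigma,b}=\tfrac{n-2}{n-1}H^2 .
\]
For $N$ large, \eqref{choicep} gives all of \eqref{star} except the condition $R>0$ on $\Sigma$.

Now let $\Phi$ denote the potential of $\delta_b$, and multiply $\delta_b$ by $F(\Phi)^{4/(n-2)}$, where $F(x)=1+\eta(x-x^2)$ and $\eta>0$. Since $\Delta F(\Phi)=-2\eta|\nabla\Phi|^2$, the new scalar curvature is nonnegative, integrable, and positive on $\Sigma$. The new potential is $G(\Phi)$, where $G'$ is proportional to $F^{-2}$. All the data are thus continuous in $\eta$, and it suffices to take $\eta$ small.
\end{proof}

\begin{lemma}\label{connect}
Let $n\geq4$ and let $(M,g)$ be given by Lemma \ref{balls}. There are spin manifolds satisfying \eqref{star}, with boundary diffeomorphic to $\mathbb{S}^{n-1}$, which have the same mass as $M$ and capacity arbitrarily close to that of $M$.
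\end{lemma}

\begin{proof}
Let $\Sigma_1,\dots,\Sigma_N$ be the boundary spheres. Choose $2N-2$ distinct points, consisting of one pair in $\Sigma_i\times\Sigma_{i+1}$ for each $i<N$. Around each point, a M\"obius map provides coordinates on a half-ball of $\{x_n\geq0\}$ in which $g=e^{2\phi}\delta$, $\phi(0)=0$ and $R>0$. Write $r=|x|$, and let a dot stand for $-r\,d/dr$. In this proof $\nabla$ and $\Delta$ are Euclidean. The radius $r_0$ is small and fixed, and $\eta\to0$.

\smallskip
{\it Step 1: cylindrical ends.} Let $\zeta(r)$ be a smooth function, the same at all the points, which vanishes for $r\geq2r_0$ and for which $z:=\dot\zeta$ satisfies:
\begin{itemize}
\item on $[r_0,2r_0]$, $z$ is $\eta$ times a fixed cut-off function;
\item on $[\eta^2,r_0]$, $z=\eta$;
\item on $(0,\eta^2]$, $0\leq\dot z\leq z/4$, and $z=1$ near $0$.
\end{itemize}
Then $\zeta\geq0$, and $\zeta\to0$ uniformly on $\{r\geq\eta^2\}$. Let $\chi\in[0,1]$ be a fixed smooth function of $r/\eta^2$, equal to $0$ for $r\leq\eta^2$ and to $1$ for $r\geq2\eta^2$. Set $w=\chi\phi$. Then $\nabla w=O(1)$, $\nabla^2w=O(1/r)$, and $w-\phi\to0$ uniformly. Remove the chosen points and replace $g$ near them by
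\[
\hat g=e^{2(w+\zeta)}\delta .
\]
Near $r=0$, this is the product of a round hemisphere and a half-line. Away from the points, $\hat g\to g$ smoothly. Since $\chi$ and $\zeta$ are radial,
\begin{equation}\label{hatH}
\hat H=\chi\,e^{\phi-w-\zeta}H .
\end{equation}

In dimension $d\in\{n-1,n\}$, the scalar curvature of $e^{2f}\delta$ is $2(d-1)e^{-2f}\cS_d(f)$, where $\cS_d(f)=-\Delta f-\frac{d-2}2|\nabla f|^2$. As $d\geq3$, we have for $r\leq r_0$
\[
\cS_d(\zeta)=\frac{(d-2)z(1-z/2)-\dot z}{r^2}\geq\frac z{4r^2}.
\]
The cross term $\nabla w\cdot\nabla\zeta$ is $O(z/r)$. So, if $r_0$ is small,
\[
\cS_d(w+\zeta)\geq\cS_d(w)+\frac z{8r^2}.
\]
On $2\eta^2\leq r\leq r_0$, this gives $\hat R\geq e^{-2\zeta}R$ and $\hat R_\Sigma\geq e^{-2\zeta}R_\Sigma$. On $r\leq2\eta^2$, we have $z\geq\eta$ and $r^2\cS_d(w)=O(\eta^2)$. There also $re^\zeta=O(\eta^2)$, because $re^\zeta$ is nondecreasing in $r$. Hence both curvatures tend to $+\infty$ uniformly on that region. Altogether, for $\eta$ small,
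\begin{equation}\label{hatR}
\hat R\geq0,\qquad \hat R>0\text{ on the boundary},\qquad \inf\hat R_\Sigma\geq\min R_\Sigma-o(1).
\end{equation}

\smallskip
{\it Step 2: gluing.} Truncate the cylindrical ends at length $L$ and glue them in pairs, respecting the orientation. The result $M_L$ is obtained from a domain of $\R^n$ by attaching oriented $1$-handles, so it is spin. Its boundary is a connected sum of spheres, and its mass is that of $M$.

Let $v=1-\Phi$ and $v_L=1-\Phi_L$, where $\Phi_L$ is the potential of $M_L$. Near infinity, $\Phi_L$ is bounded by the capacity potential of a fixed large sphere. On each neck, $v_L$ takes values in $[0,1]$ and vanishes on the lateral boundary. By separation of variables, $v_L$ and its gradient decay exponentially with the distance to the two ends of the neck, uniformly in $L$.

For fixed $\eta$, a subsequence of $v_L$ therefore converges, locally smoothly up to the boundary, to a $\hat g$-harmonic function $\hat v$. This function vanishes on the boundary, tends to $0$ along the cylindrical ends, and tends to $1$ at infinity. Let $\hat P$ and $\hat\cC$ be defined from $1-\hat v$, the latter by the flux through a large sphere.

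As $\eta\to0$, $\hat v\to v$ locally smoothly away from the chosen points, since points are removable for bounded harmonic functions. In particular $\hat\cC\to\cC$, and $\hat v/v\to1$ uniformly on $\{r=r_0\}$.

\smallskip
{\it Step 3: barriers.} On $\{0<r\leq r_0\}$, the Laplacian of $\hat g$ is a positive multiple of $\cL=\Delta+(n-2)\nabla(w+\zeta)\cdot\nabla$. Put
\[
v_+=e^{\frac{n-2}2(\phi-w)}v,\qquad v_-=e^{-(n-2)\zeta}v_+ .
\]
Since $v$ is $g$-harmonic,
\[
\Delta v_++(n-2)\nabla w\cdot\nabla v_+=\tfrac{n-2}2\big(\cS_n(w)-\cS_n(\phi)\big)v_+ .
\]
The bracket vanishes for $r\geq2\eta^2$ and is $O(1/r)$ elsewhere, so it is $O(\eta z/r^2)$. By the Hopf lemma, $v/x_n$ is smooth and positive. This gives $x\cdot\nabla v_+=(1+O(r))v_+$. Using $\nabla\zeta=-zx/r^2$ and $\Delta\zeta=(\dot z-(n-2)z)/r^2$, we obtain, for $r_0$ and $\eta$ small,
\begin{align*}
\cL v_+&=\frac{n-2}{r^2}\big(-z+z\,O(r+\eta)\big)v_+\leq0,\\
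\cL v_-&=\frac{n-2}{r^2}\big((n-1)z-\dot z+z\,O(r+\eta)\big)v_-\geq0 .
\end{align*}
The functions $v_\pm$ and $\hat v$ vanish on $\{x_n=0\}$ and tend to $0$ as $r\to0$, while $\hat v/v_\pm\to1$ on $\{r=r_0\}$. By the maximum principle, $(1-o(1))v_-\leq\hat v\leq(1+o(1))v_+$. Differentiating at $x_n=0$ gives
\[
(1-o(1))\,e^{-(n-1)\zeta}P\leq\hat P\leq(1+o(1))P .
\]
Hence $\sup\hat P\leq\max P+o(1)$, and $\hat P\to P$ uniformly outside the sets $\{r<\eta^2\}$. By \eqref{hatH}, $\Lambda\hat H<\hat P$ outside these sets when $\eta$ is small.

Fix $\eta$ small, and then $L$ large in the subsequence. By Step 2, $\max P_L$ exceeds $\max P$ by as little as we please, and $\Lambda H_L<P_L$ outside the sets $\{r<\eta^2\}$. Inside them, $H_L=0<P_L$. Together with \eqref{hatR}, this proves \eqref{star} for $M_L$.
\end{proof}

\begin{lemma}\label{layer}
If $(M,g)$ satisfies \eqref{star}, then $g$ can be modified near $\Sigma$, without changing $m$ or $\cC$, into a critical area-normalized capacitor with constant $\Lambda$ which satisfies $R\geq0$, $H>0$ and \eqref{minmax}.
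\end{lemma}

\begin{proof}
Let $v=1-\Phi$. On a collar $[0,v_0]\times\Sigma$ we have $g=\ell^2dv^2+\gamma_v$ and $R\geq R_0>0$. Harmonicity of $v$ means that $\ell^{-1}\sqrt{\det\gamma_v}$ does not depend on $v$. So $v$ is also harmonic for
\[
\tilde g=e^{2(n-1)\psi}\ell^2dv^2+e^{2\psi}\gamma_v,
\]
whatever the function $\psi$. We take $\psi=\beta\,\chi(v)$, where
\[
\beta=\frac{\ell|_\Sigma}{n-1}\Big(\frac P\Lambda-H\Big)>0,\qquad \chi(v)=\eta\,(1-e^{-v/\eta})\,\xi(v),
\]
and $\xi$ is a fixed cut-off, equal to $1$ on $[0,v_0/2]$ and to $0$ near $v_0$. Then $\Phi$, $P$, $\gamma$, $m$ and $\cC$ are unchanged, while $\tilde H=H+(n-1)\beta/\ell=P/\Lambda$. In particular, \eqref{minmax} follows from \eqref{star}.

If $A_v$ and $H_v$ are the second fundamental form and the mean curvature of the level sets, then
\[
R=R_{\gamma_v}-2\ell^{-1}\Delta_{\gamma_v}\ell-2\ell^{-1}\partial_vH_v-H_v^2-|A_v|^2 .
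\]
Applying this formula to $g$ and to $\tilde g$, we get
\[
\tilde R=R-2(n-1)e^{-2(n-1)\psi}\ell^{-2}\beta\,\chi''+O(|\chi|+|\chi'|)
\]
uniformly in small $\eta$. On $[0,v_0/2]$, we have $|\chi|\leq\eta$ and $-\chi''=|\chi'|/\eta$. On $[v_0/2,v_0]$, $\chi\to0$ in $C^2$. Hence $\tilde R>0$ on the collar for $\eta$ small.
\end{proof}

\appendix

\section{A positive mass theorem for admissible mean curvature}\label{appendix}

We use the positive mass theorem in the following form.

\medskip
\noindent{\bf (PMT)} {\it Let $X^n$, $n\geq3$, be a complete connected oriented manifold without boundary, which has finitely many ends, all asymptotically flat, and is obtained by gluing smooth Riemannian manifolds isometrically along compact boundary components. Suppose that each piece has nonnegative scalar curvature, and that the two mean curvatures of each gluing hypersurface, taken with the same coorientation, agree. Then each end has nonnegative mass.}
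\medskip

Miao's smoothing \cite{M1} reduces this to the smooth case. That case is due to Schoen and Yau \cite{SY,S} for $n\leq7$, to Witten \cite{W} for spin manifolds, and to Bi, Hao, He, Shi and Zhu \cite{BHHSZ} for $n\leq19$. For arbitrary $n$, it follows from Brendle and Wang \cite[Corollary 1.6]{BW} and the usual density theorem.

Let $\cD$ be the completion, for the norm $\|\nabla f\|_{L^2}$, of the smooth functions with compact support in $M$. No condition is imposed on $\Sigma$. By the Sobolev and trace inequalities, this norm controls those of $L^{2n/(n-2)}(M)$ and $L^2(\Sigma)$.

The next proof combines the doubling argument of \cite{BMA,Br} with the insertion of a cylinder. Conformally deformed cylinders were used as fill-ins by Jauregui \cite{J}; see also the gluing of conformal classes in \cite{AB}.

\begin{proposition}\label{variational}
Let $(M^n,g)$ be asymptotically flat. Split $\Sigma=\Sigma'\sqcup\Sigma''$ into unions of components, either of which may be empty. Let $h$ be admissible on $\Sigma'$, and let $V\leq R$ be smooth with compact support. Assume that
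\[
\cQ(f):=\int_M\big(a|\nabla f|^2+Vf^2\big)d\mu-2\int_\Sigma Hf^2d\sigma+2\int_{\Sigma'}hf^2d\sigma
\]
is coercive on $\cD$. Then
\[
2(n-1)\omega\,m\geq\min\big(\cQ(f_1)+\cQ(f_2)\big),
\]
where the minimum is over $f_1\in1+\cD$ and $f_2\in\cD$ with $f_1=f_2$ on $\Sigma''$.
\end{proposition}

\begin{proof}
Recall that $u^{4/(n-2)}g$ has scalar and mean curvatures
\begin{equation}\label{conformal}
u^{-\frac{n+2}{n-2}}(-a\Delta u+Ru)\qquad\text{and}\qquad u^{-\frac n{n-2}}\Big(\frac a2\,\partial_\nu u+Hu\Big).
\end{equation}
Let $\phi$ be as in \eqref{adm}. Choose a smooth $w>0$, equal to $1$ outside a compact set, with $w^{4/(n-2)}=e^{2\phi}$ on $\Sigma'$. Replace $g$, $V$ and $h$ by
\[
w^{\frac4{n-2}}g,\qquad w^{-\frac{n+2}{n-2}}(-a\Delta w+Vw),\qquad w^{-\frac2{n-2}}h .
\]
The mass is unchanged, and by \eqref{conformal} the new form is $f\mapsto\cQ(wf)$. We may therefore assume that $R_\Sigma\geq\frac{n-2}{n-1}h^2=\frac4ah^2$ on $\Sigma'$.

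Let $Z=\Sigma'\times[-L,L]$ carry the product metric. Form $X$ from two copies $M_1$ and $M_2$ of $M$, by identifying them along $\Sigma''$ and joining the two copies of $\Sigma'$ by $Z$. For $f\in H^1_{\rm loc}(X)$, with restrictions $f_i$ to $M_i$, set
\begin{align*}
\cE(f)={}&\sum_{i=1}^2\Big(\int_M(a|\nabla f_i|^2+Vf_i^2)\,d\mu-2\int_\Sigma Hf_i^2\,d\sigma\Big)\\
&+\int_Z\big(a|\nabla f|^2+R_\Sigma f^2\big)d\mu .
\end{align*}
For a constant $k>0$ and a function $y$ of one variable,
\[
\int_0^L(y'^2+k^2y^2)\geq k\tanh(kL)\,y(0)^2 .
\]
We discard the derivatives of $f$ along $\Sigma'$, and apply this to both halves of each segment $\{x\}\times[-L,L]$, with $k=2h(x)/a$. This gives
\begin{equation}\label{EQ}
\cE(f)\geq\cQ_L(f_1)+\cQ_L(f_2),
\end{equation}
where $\cQ_L$ is $\cQ$ with $h$ replaced by $h\tanh(2hL/a)$.

For $L$ large, the forms $\cQ_L$ are uniformly coercive on $\cD$. If $f_1,f_2\in\cD$, then $\cE(f)$ controls $\|\nabla f_1\|^2_{L^2}+\|\nabla f_2\|^2_{L^2}$ by \eqref{EQ}, and hence also the integral over $Z$. So $\cE$ is coercive. For $\varepsilon\geq0$, it has a unique minimizer $u=u^\varepsilon$ subject to $u_1\in1+\cD$ and $u_2\in\varepsilon+\cD$, and $u^\varepsilon$ is affine in $\varepsilon$. Since $|u|$ is also a minimizer, $u\geq0$.

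The minimizer solves $-a\Delta u+Vu=0$ on $M_i$ and $-a\Delta u+R_\Sigma u=0$ on $Z$. By elliptic regularity for transmission problems, it is smooth up to the boundary of each piece. If $\nu_Z$ is the inner normal of $Z$, the transmission conditions are
\begin{equation}\label{transmission}
\begin{aligned}
\tfrac a2\big(\partial_\nu u_i+\partial_{\nu_Z}u\big)+Hu&=0&&\text{on }\Sigma'\subset M_i,\\
\tfrac a2\big(\partial_\nu u_1+\partial_\nu u_2\big)+2Hu&=0&&\text{on }\Sigma''.
\end{aligned}
\end{equation}
At a zero of $u$ on a gluing hypersurface, both inner normal derivatives are nonnegative, so both vanish by \eqref{transmission}. The Hopf lemma and the strong maximum principle then show that the zero set of $u$ is open. Hence $u>0$.

Near infinity $u_i$ is harmonic, so it differs from its limit by $O_2(r^{2-n})$. Let $F_i$ be $a$ times its flux through large spheres. Integration by parts gives $\cE(u)=F_1+\varepsilon F_2$. For $\varepsilon>0$, multiply the metric of $X$ by $u^{4/(n-2)}$. By \eqref{conformal}, \eqref{transmission} and $V\leq R$, the result satisfies the hypotheses of (PMT). Its first end has mass $m-F_1/(2(n-1)\omega)$. Therefore
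\[
2(n-1)\omega\,m\geq\cE(u^\varepsilon)-\varepsilon F_2 .
\]
Letting $\varepsilon\to0$ and using \eqref{EQ}, we get $2(n-1)\omega\,m\geq\cQ_L(u^0_1)+\cQ_L(u^0_2)$. By uniform coercivity, this bounds $u_1^0-1$ and $u_2^0$ in $\cD$ independently of $L$. Thus $\cQ_L(u^0_i)-\cQ(u^0_i)\to0$ as $L\to\infty$, and the proposition follows.
\end{proof}

By Lemma \ref{admlemma}, the next theorem covers Herzlich's condition in terms of the Yamabe constant \cite{H1,H2}, with no spin assumption. It also covers the condition $\frac{n-2}{n-1}H^2<R_\Sigma-2H\Delta_\gamma(H^{-1})$, under which fill-ins are known to exist (see \cite{MM,EKM}).

\begin{theorem}\label{PMTboundary}
Let $(M^n,g)$, $n\geq3$, be asymptotically flat with $R\geq0$. If $H\leq h$ for an admissible function $h$ on $\Sigma$, then $m\geq0$. Equality holds if and only if $(M,g)$ is isometric to the complement in $\R^n$ of finitely many open round balls with disjoint closures.
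\end{theorem}

\begin{proof}
Apply Proposition \ref{variational} with $\Sigma''=\emptyset$ and $0\leq V\leq R$. Since $h\geq H$, the form $\cQ$ is nonnegative and coercive, so $m\geq0$. The Euclidean domains in the statement have zero mass. Conversely, suppose $m=0$. Then the minimizer $f_1$ equals $1$, which forces $H=h$ and $V=0$. As $V$ is arbitrary, $R=0$.

We now vary the metric, as in \cite{SY}. Let $g^t=g+t\dot g$, where $\dot g$ has compact support. Let $h^t$ be a smooth family of functions, admissible for $g^t$, with $h^0=h$. Define $\cQ^t$ from $g^t$, $h^t$ and $V=R_{g^t}$. Its coefficients of order zero are $O(t)$ and have compact support. So, for $t$ small, $\cQ^t$ is coercive and its minimum over $1+\cD$ is $\cQ^t(1)+O(t^2)$. Since $g^t$ has zero mass, Proposition \ref{variational} gives $\cQ^t(1)\leq O(t^2)$ for both signs of $t$. As $\cQ^0(1)=0$, the derivative of $\cQ^t(1)$ vanishes at $t=0$. By the first variation formula for the Einstein--Hilbert action with boundary term, this reads
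\begin{equation}\label{variation}
-\int_M\langle\operatorname{Ric},\dot g\rangle d\mu+\int_\Sigma\langle A-H\gamma,\dot g\rangle d\sigma+2\,\frac d{dt}\Big|_{t=0}\int_\Sigma h^t\,d\sigma^t=0,
\end{equation}
where $A$ is the second fundamental form of $\Sigma$.

Taking $\dot g$ supported in the interior and $h^t=h$, we find $\operatorname{Ric}=0$. The Gauss equation becomes $R_\Sigma=\frac{n-2}{n-1}H^2-|A^\circ|^2$, where ${}^\circ$ denotes the trace-free part. Integrating \eqref{adm} with $h=H$ then gives $A^\circ=0$. By the Codazzi equation, $H$ is locally constant, and so is $R_\Sigma=\frac{n-2}{n-1}H^2>0$.

We may now take $h^t=(\frac{n-1}{n-2}R_{\gamma^t})^{1/2}$ and a tensor $\dot g$ which restricts to $\operatorname{Ric}^\circ_\gamma$ on $T\Sigma$. The area element is stationary, and the variation of $R_\Sigma$ is $-|\operatorname{Ric}_\gamma^\circ|^2$ plus a divergence. So \eqref{variation} reduces to
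\[
\int_\Sigma\frac H{R_\Sigma}\,|\operatorname{Ric}^\circ_\gamma|^2d\sigma=0 .
\]
On each component $\Sigma_i$, set $r_i=(n-1)/H$ and $\gamma_i=r_i^{-2}\gamma$. We have shown that $\operatorname{Ric}_{\gamma_i}=(n-2)\gamma_i$.

The cone $\big((0,r_i]\times\Sigma_i,\,dr^2+r^2\gamma_i\big)$ is Ricci-flat, and its boundary has the same first and second fundamental forms as $\Sigma_i$. Glue these cones to $M$ and add their tips $o_i$, to obtain a complete length space $Y$. In Fermi coordinates, the equation $\operatorname{Ric}=0$ determines all normal derivatives of the metric from the two fundamental forms. So $Y$ is smooth away from the tips.

By the theorems of Myers and Cheng, either $(\Sigma_i,\gamma_i)$ is the unit sphere, and $o_i$ is a smooth point, or its diameter is less than $\pi$, and no minimizing geodesic passes through $o_i$. Bishop's comparison therefore applies along the minimizing geodesics issuing from any tip. It gives
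\[
\operatorname{vol}B(o_i,r)\leq|\Sigma_i|_{\gamma_i}\,r^n/n .
\]
Letting $r\to\infty$, asymptotic flatness yields $|\Sigma_i|_{\gamma_i}\geq\omega$. By Bishop's theorem on $\Sigma_i$, each $(\Sigma_i,\gamma_i)$ is the unit sphere. Thus $Y$ is a smooth complete Ricci-flat manifold with asymptotic volume ratio $1$. Hence $Y=\R^n$, and the cones are round balls.
\end{proof}

\end{document}
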